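\documentclass[prd,nofootinbib]{revtex4}
\usepackage{amsfonts,amssymb,amsmath}

\begin{document}
\title{Ghost inflation and de Sitter entropy in an inhomogeneous and metastable universe}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ghost inflation can last arbitrarily long. The known argument that it nevertheless respects the de Sitter entropy bound assumes a homogeneous universe and a cosmological constant that never decays. We remove both assumptions. The observable number of e-foldings is bounded in terms of the area of one surface in the late universe, allowing for nonlinear inhomogeneity after inflation and for primordial fluctuations on all scales. If inflation ends on a flat surface, the null energy condition holds and the observer reaches de Sitter infinity, then $N_{\rm obs}\le\ln(H/H_\Lambda)$. This is optimal, and Gaussian fluctuations of the observed size weaken it by at most about five percent. We extend the bound to the null energy violation allowed in the ghost condensate, and show by an example that a positive cosmological constant alone is not sufficient. Finally, if the cosmological constant decays by slow bubble nucleation, the cosmological Page time is with overwhelming probability never reached, whatever the bubbles contain.
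\end{abstract}
\maketitle

\section{Introduction}

Black holes and accelerating universes both hide part of spacetime behind a horizon, and both horizons carry an entropy equal to a quarter of their area in Planck units~\cite{GH}. For a black hole this number is believed to count states. For de Sitter space its meaning is less clear, and inflation is one of the few settings in which it can be compared with something that an observer measures.

Arkani-Hamed et al.~\cite{ADNTV} proposed that the observable number of e-foldings $N_{\rm obs}$ cannot greatly exceed the de Sitter entropy $S$ at the end of inflation. They derived this for non-eternal inflation obeying the null energy condition (NEC). They named ghost inflation~\cite{ACLM,ACMZ} as an exception, since its Hubble rate $H$ can stay constant indefinitely. Jazayeri, Mukohyama, Saitou and Watanabe~\cite{JMSW} answered that a late cosmological constant $\Lambda=3H_\Lambda^2$ hides the earliest modes. For a Friedmann--Lema\^itre--Robertson--Walker (FLRW) universe with a specified thermal history, they found that the bound holds if $\Omega_\Lambda\gtrsim e^{-6S}$. If $\Lambda$ later decays everywhere at once, the bound fails at a finite time, which they called the cosmological Page time. Limits on e-foldings from a late $\Lambda$ had been found earlier in Refs.~\cite{BF,LM,KKS}, also for FLRW universes that accelerate forever. Ref.~\cite{BF} explicitly excludes metastable vacua. Related studies concern the volume produced by slow-roll inflation~\cite{DSV} and, recently, the failure of inflationary states to be thermal~\cite{CGR}.

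These arguments leave out three things. The real universe is inhomogeneous, and scale-invariant fluctuations accumulate without limit over a long inflation. The ghost condensate can violate the NEC, which is why it was suspected in the first place. And $\Lambda$ may decay by tunneling, even to a vacuum in which observers have no de Sitter horizon. In the present paper we include all three. Our main result, Eq.~(\ref{eq:main}), bounds $N_{\rm obs}$ with no symmetry assumption and no dependence on the duration of inflation. To our knowledge no such bound has appeared before.

We use two established ideas. The first is the monotonicity of area along light-sheets~\cite{Bousso} and cosmological horizons~\cite{MKNI,CDGH,Minguzzi}; area theorems under weakened energy conditions are given in Refs.~\cite{Lesourd,KS}. An area does not by itself limit a volume, and our main step is to convert one into the other on the fluctuating surface where inflation ends. The second is that slowly nucleated bubbles form finite clusters~\cite{GW,SSS}, which we make quantitative with the renormalization method of Gou\'er\'e~\cite{Gouere}.

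In Sec.~\ref{sec:bound} we formulate the entropy bound without symmetry. Sec.~\ref{sec:ghost} derives the main inequality, applies it to ghost inflation and shows in what sense it is optimal. Sec.~\ref{sec:page} treats the cosmological Page time, and Sec.~\ref{sec:summary} collects the results and their limitations.

\section{de Sitter entropy bound without symmetry}
\label{sec:bound}

The conjecture of Ref.~\cite{ADNTV} reads
\begin{equation}
 N_{\rm obs}\lesssim S=\frac{8\pi^2M_{\rm Pl}^2}{H^2}\,,
\end{equation}
where $e^{3N_{\rm obs}}$ counts the inflationary Hubble volumes that one observer can see. Consider a smooth globally hyperbolic solution of the Einstein equation. Let inflation end on a smooth spacelike Cauchy surface $\Sigma\simeq\mathbb R^3$ with induced metric $h$. An observer is any future-directed timelike curve $\mathcal C$ starting at the point $\vec x=0$ of $\Sigma$. The visible region is $\mathcal O=J^-(\mathcal C)\cap\Sigma$, and we define
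\begin{equation}
 e^{3N_{\rm obs}}=\frac{3H^3}{4\pi}\,{\rm Vol}_h(\mathcal O)\,,\qquad
 e^{N_{\rm len}}=H\sup_{\vec x\in\mathcal O}|\vec x|\,.
\end{equation}
The first quantity counts modes. The second measures the longest visible wavelength, in the coordinates specified in subsection~\ref{sub:end}. For a comoving observer in a flat FLRW universe both $e^{N_{\rm obs}}$ and $e^{N_{\rm len}}$ equal $Ha_{\rm end}\int dt/a$. For the history considered in Ref.~\cite{JMSW}, this agrees with the definition used there up to a factor of order one.

We call a compact connected spacelike three-manifold $D$, with smooth boundary and lying to the future of $\Sigma$, a \emph{screen} if $\mathcal O\subset J^-(D)$. We denote the area of $\partial D$ by $A$. The screen is \emph{anti-trapped} if the light rays leaving $\partial D$ orthogonally, outward and to the past, have non-positive initial expansion.

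Screens exist whenever the observer ends at a regular point of de Sitter infinity. By this we mean that near the endpoint $\eta=0$, $\vec y=0$ the metric is
\begin{equation}
 ds^2=(H_\Lambda\eta)^{-2}\left(-d\eta^2+\bar h_{ij}\,dy^idy^j\right),
\end{equation}
with $\bar h_{ij}$ smooth up to $\eta=0$ and equal to $\delta_{ij}$ at the endpoint. Fix $\delta>0$ and take the ball $|\vec y|\le(1+\delta)|\eta|$ at a late time $\eta$. The coordinate speed of light is $1+O(\eta)$, so this ball is a screen. The expansion is a positive multiple of $1/|\vec y|-1/|\eta|+O(1)$, so it is anti-trapped. As $\eta\to0$ and then $\delta\to0$,
\begin{equation}
 A\to 4\pi/H_\Lambda^2\,. \label{eq:AdS}
\end{equation}
This covers the universe of Ref.~\cite{JMSW}, but requires nothing of the intermediate history. Screens for a decaying $\Lambda$ will be constructed in Sec.~\ref{sec:page}.

\section{Implications for ghost inflation}
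\label{sec:ghost}

The leading Lagrangian of the ghost condensate is $P(X)=M^4(X-1)^2/8$ with $X=-\partial^\mu\phi\,\partial_\mu\phi$, supplemented by higher-derivative terms. Inflation is ended by a waterfall field $\chi$. As in Ref.~\cite{JMSW} we take $H\simeq10^{-4}M$ and $M\lesssim100\,{\rm GeV}$~\cite{ACLMW}, so that
\begin{equation}
 S\simeq5\times10^{42}\left(\frac{M}{100\,{\rm GeV}}\right)^{-2}.
\end{equation}
We first describe the geometry of $\Sigma$. We then bound the area surrounding the visible region, and finally its volume.

\subsection{The surface at the end of inflation}
\label{sub:end}

We make two assumptions about the end of inflation.

(i) The evolution is regular for half a Hubble time. That is, $\Sigma$ is followed by a layer $0\le t\le1/(2H)$ with metric $\mathcal N^2(-dt^2+\hat h_t)$, where $h/4\le\hat h_t\le4h$. In de Sitter space $\hat h_t=e^{2Ht}h$, which satisfies this. All screens lie to the future of this layer.

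(ii) The curvature perturbation grows at most logarithmically with distance from the observer. That is, for some $b\ge0$ and $0\le\epsilon<1/5$,
\begin{equation}
 W(|\vec x|)^{-2}\,\delta_{ij}\le h_{ij}(\vec x)\le W(|\vec x|)^2\,\delta_{ij}\,,\qquad W(r)=e^b(2+Hr)^\epsilon\,. \label{eq:W}
\end{equation}
A flat surface has $\epsilon=b=0$. For $\epsilon>0$ the perturbation may be unbounded, and it may be anisotropic.

Let us show that (ii) is what scale-invariant fluctuations produce. Set $H=1$ and take $h_{ij}=e^{2[\zeta(\vec x)-\zeta(0)]}\delta_{ij}$. Let $\zeta$ be a centered, homogeneous and isotropic Gaussian field, whose dimensionless spectrum obeys $\mathcal P(k)\le\Delta^2$ and vanishes for $k>1$. The infrared cutoff, and hence the duration of inflation, is arbitrary. We claim that
\begin{equation}
 {\rm Prob}\,[\,\mbox{(ii) fails}\,]\le2^{9-\nu}\exp\left(-\frac{\epsilon b}{64\Delta^2}\right),\qquad
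 \mbox{provided that }\ \nu\equiv\frac{\epsilon^2}{256\Delta^2}\ge4\,. \label{eq:gauss}
\end{equation}

For $\vec m\in\mathbb Z^3$ put $\lambda_m=\ln(2+|\vec m|)$. Let $Y_m$ be the maximum of $|\zeta-\zeta(0)|$ on the unit cube centered at $\vec m$. We bound $1-\sin u/u$ by $u^2/6$ for $u\le1$ and by $1+1/u$ for $u>1$, and find
\begin{equation}
 \left\langle[\zeta(\vec m)-\zeta(0)]^2\right\rangle
 \le2\Delta^2\int_0^{|\vec m|}\frac{du}{u}\left(1-\frac{\sin u}{u}\right)
 \le2\Delta^2\left(\lambda_m+\frac{13}{12}\right)\le6\Delta^2\lambda_m\,.
\end{equation}
The field is band-limited, so it equals its Taylor series about $\vec m$. Every derivative $\partial^\alpha\zeta$ with $\alpha\ne0$ has variance at most $\Delta^2/2$, and $\sum_{\alpha\ne0}2^{-|\alpha|}/\alpha!=e^{3/2}-1$. Hence $Y_m\le\sum_jc_j|\xi_j|$, where the $\xi_j$ are standard Gaussians, not necessarily independent, and the $c_j\ge0$ satisfy
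\begin{equation}
 \sum_jc_j\le\Delta\sqrt{6\lambda_m}+\frac{e^{3/2}-1}{\sqrt2}\,\Delta\le\Delta\sqrt{32\lambda_m}\,.
\end{equation}
Convexity of the exponential gives $\langle e^{\beta Y_m}\rangle\le2e^{16\beta^2\Delta^2\lambda_m}$ for $\beta>0$. By Markov's inequality, ${\rm Prob}[Y_m>u]\le2e^{-u^2/(64\Delta^2\lambda_m)}$.

On the cube we have $|\vec x|\ge|\vec m|/2$, and so $\ln(2+|\vec x|)\ge\lambda_m/2$. A failure of (ii) there requires $Y_m>b+\epsilon\lambda_m/2$, which has probability at most
\begin{equation}
 2\,e^{-\epsilon b/(64\Delta^2)}\,(2+|\vec m|)^{-\nu}\,.
\end{equation}
There are $24j^2+2$ lattice points of sup-norm $j\ge1$, so $\sum_m(2+|\vec m|)^{-4}<16$. Summing over cubes gives (\ref{eq:gauss}).

If the spectrum extends to $k=\kappa>1$, rescaling $\vec x$ shows that the same estimate holds when $b$ in (\ref{eq:W}) is increased by $\epsilon\ln\kappa$. We take $\Delta^2=3\times10^{-9}$, slightly above the observed value, and $\kappa\le M/H=10^4$. With $\epsilon=0.01$ we have $\nu>130$, and thus
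\begin{equation}
 {\rm Prob}\,[\,\mbox{(ii) fails}\,]\le
 \begin{cases}2^{-120}&\mbox{for }b=0.1\,,\\ e^{-10^4S}&\mbox{for }b=S/4\,.\end{cases} \label{eq:numbers}
\end{equation}

Gaussianity is not essential for (ii). Suppose only that $\langle e^{\beta Y_m}\rangle\le C(2+|\vec m|)^{c}$ for one value $\beta>2(3+c)/\epsilon$. The same sum then gives a failure probability $O(e^{-\beta b})$.

\subsection{Area of the visible boundary}
\label{sub:area}

Let $D$ be a screen and put $E=J^-(D)\cap\Sigma$, so that $\mathcal O\subset E$. The set $E$ is compact by global hyperbolicity. It is also connected, being the projection of the connected set $J^-(D)\cap J^+(\Sigma)$ along a timelike vector field. We now bound the area of $\partial E$, understood as two-dimensional Hausdorff measure so that caustics are allowed.

Follow the outward past-directed null normals $k^\mu$ of $\partial D$, with affine parameter $s$, until they reach $\Sigma$ at $s=s_*$. Since $\Sigma$ is a spacelike Cauchy surface, this defines a smooth map $\Phi:\partial D\to\Sigma$. Let $\varrho(s)^2$ be the area element of the congruence, normalized by $\varrho(0)=1$. The Jacobian of $\Phi$ is $\varrho(s_*)^2$, because displacements along $k^\mu$ do not change areas.

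We use the following standard fact (Theorem 10.51 of Ref.~\cite{ONeill}). A causal curve from a spacelike submanifold to a point can be deformed into a timelike one, unless it is a normal null geodesic with no focal point before its end. The interior of $D$ has no null normals, and the inward null normals of $\partial D$ immediately enter $I^-(D)$. Every point of $\partial E$ lies on $\partial J^-(D)$. It is therefore reached by one of our rays, with $\varrho>0$ for $s<s_*$.

Let $\mathcal V$ be any upper bound for $\ln\varrho(s_*)$ over the rays that end on $\partial J^-(D)$. The area formula gives
\begin{equation}
 {\rm Area}_h(\partial E)\le Ae^{2\mathcal V}\le\frac{4\pi}{H^2}e^{2n}\,,\qquad
 n\equiv\max\left\{0,\ \frac12\ln\frac{H^2A}{4\pi}+\mathcal V\right\}. \label{eq:area}
\end{equation}
To find $\mathcal V$ we use the Raychaudhuri equation for $\vartheta=\varrho'/\varrho$. Dropping the non-negative shear term,
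\begin{equation}
 \vartheta'\le-\vartheta^2-\frac{T_{kk}}{2M_{\rm Pl}^2}\,,\qquad T_{kk}\equiv T_{\mu\nu}k^\mu k^\nu\,. \label{eq:ray}
\end{equation}

For an anti-trapped screen $\vartheta(0)\le0$, and two integrations give
\begin{equation}
 \ln\varrho(s_*)\le-\frac1{2M_{\rm Pl}^2}\int_0^{s_*}(s_*-s)\,T_{kk}\,ds\,. \label{eq:avg}
\end{equation}
Thus we may take $\mathcal V=0$ if the NEC holds, or even if only this weighted average of $T_{kk}$ is non-negative.

The NEC does hold for smooth classical solutions of the two-derivative theory, with canonical $\chi$ and potential $V(\phi,\chi)$, if they start with $P'\ge0$ and $\partial_\phi V\le0$. With $u^\mu=-\partial^\mu\phi$ the field equation is $\nabla_\mu(2P'u^\mu)=-\partial_\phi V\ge0$. This preserves $P'\ge0$ along the flow lines, and $\phi$ contributes $2P'(k^\mu\partial_\mu\phi)^2$ to $T_{kk}$.

Higher-derivative terms spoil this conclusion and produce regions of negative energy~\cite{ACLMW}. To include them we assume only that $\partial_\mu\phi$ stays timelike and that the negative stress stays below the cutoff of the effective theory,
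\begin{equation}
 T_{kk}\ge-M^4\omega^2\,,\qquad\omega\equiv|k^\mu\partial_\mu\phi|\,. \label{eq:eft}
\end{equation}
Here $\omega$ is the frequency of the ray measured with the clock $\phi$. Let $B\ge1$ bound the net blueshift, so that $\omega(s')\le B\omega(s)$ for $s'\le s$. Let $t_D$ be the largest change of $\phi$ along a ray from $\Sigma$ to $\partial D$. Put $\mu=M^2/(\sqrt2M_{\rm Pl})$ and assume $\vartheta(0)\le\mu\,\omega(0)$, which is weaker than being anti-trapped.

Fix $s_1<s_*$ and set $v=\mu\max_{[0,s_1]}\omega$. On this interval (\ref{eq:ray}) gives $\vartheta'\le v^2-\vartheta^2$, with $\vartheta(0)\le v$. Hence $\vartheta(s_1)\le v\le\mu B\omega(s_1)$. Since $\int\omega\,ds\le t_D$, we may take
\begin{equation}
 \mathcal V=\frac{BM^2t_D}{\sqrt2\,M_{\rm Pl}}\,. \label{eq:Veft}
\end{equation}

\subsection{Upper bound on the observable e-foldings}
\label{sub:main}

In this subsection we show that (i), (ii) and (\ref{eq:area}) imply
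\begin{equation}
 N_{\rm obs}\le\frac{(1-\epsilon)\,n+2b+11\epsilon}{1-5\epsilon}\,,\qquad
 N_{\rm len}\le\frac{2n+5b+6}{1-5\epsilon}\,. \label{eq:main}
\end{equation}
For $\epsilon>0$ the isoperimetric inequality cannot be applied directly. Far from the observer, (ii) permits arbitrarily large volumes behind small necks. A thin filament could connect the observer to such a region at no cost in area. We shall see that causality forbids thin filaments, and this confines $E$ to a region where the distortion is controlled.

Set $H=1$, and write $L=\max_E|\vec x|$ and $W=W(L)$. Take any $\vec x\in E$ and a causal curve from it to $D$. The curve leaves the layer of assumption (i) at $t=1/2$, at some position $\vec y$. By (i), its spatial projection from $\vec x$ to $\vec y$ has $h$-length at most $1$. This projection lies in $E$, because the lines of constant position are timelike. By (ii), $|\vec x-\vec y|\le W$.

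Again by (i), every point of $\Sigma$ within $h$-distance $1/4$ of $\vec y$ can send a signal to $(1/2,\vec y)$, and so belongs to $E$. It follows that $E$ contains the coordinate ball of radius $1/(4W)$ about $\vec y$. Indeed, a straight segment from $\vec y$ shorter than this has $h$-length below $1/4$ for as long as it stays in $E$, so it cannot leave $E$. We have shown that \emph{within coordinate distance $W$ of every point of $E$ lies the center of a ball of radius $1/(4W)$ contained in $E$}.

Rotate the axes so that $x^1=L$ at some point of $E$. Since $E$ is connected and contains the origin, it has points with $x^1=5Wj/2$ for every integer $0\le j\le2L/(5W)$. There are at least $2L/(5W)$ such values. The ball associated with each point lies in the slab $|x^1-5Wj/2|<W+1/(4W)\le5W/4$, and these slabs are disjoint. The balls therefore project along $x^3$ onto disjoint discs of area $\pi/(16W^2)$.

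Every line parallel to the $x^3$ axis through one of these discs meets $\partial E$, because $E$ is bounded. Projection does not increase area, so the Euclidean area of $\partial E$ obeys
\begin{equation}
 \frac{\pi L}{40W^3}\le{\rm Area}_\delta(\partial E)\le W^2\,{\rm Area}_h(\partial E)\le4\pi W^2e^{2n}\,. \label{eq:chain}
\end{equation}
Hence $2+L\le162\,W^5e^{2n}$. Inserting $W=e^b(2+L)^\epsilon$ and $\ln162<5.1$, we find
\begin{equation}
 \ln(2+L)\le\frac{2n+5b+5.1}{1-5\epsilon}\,,\qquad
 \ln W\le\frac{b+\epsilon\,(2n+5.1)}{1-5\epsilon}\,. \label{eq:LW}
\end{equation}
The first inequality gives the bound on $N_{\rm len}$.

For any compact set, the Euclidean isoperimetric inequality states that ${\rm Vol}_\delta(E)\le(4\pi/3)[{\rm Area}_\delta(\partial E)/4\pi]^{3/2}$~\cite{Federer}. With (\ref{eq:chain}) it yields
\begin{equation}
 {\rm Vol}_h(\mathcal O)\le W^3\,{\rm Vol}_\delta(E)\le\frac{4\pi}{3}\,W^6e^{3n}\,.
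\end{equation}
Thus $N_{\rm obs}\le n+2\ln W$, and the second inequality in (\ref{eq:LW}) completes the derivation of (\ref{eq:main}).

In a flat FLRW universe one may take $\partial D$ on the event horizon and $\mathcal V=\ln\varrho(s_*)$. The bound on $N_{\rm obs}$ is then an equality whenever $N_{\rm obs}\ge0$, so the result of Ref.~\cite{JMSW} is contained as a special case.

\subsection{Lower bound on $\Lambda$}
\label{sub:Lambda}

Suppose that the NEC holds and that the observer ends at a regular point of de Sitter infinity with $H_\Lambda\le H$. By (\ref{eq:AdS}), the inequalities (\ref{eq:main}) hold with $n=\ln(H/H_\Lambda)$. For flat $\Sigma$ we obtain
\begin{equation}
 N_{\rm obs}\le\ln\frac{H}{H_\Lambda}\,,\qquad\mbox{so that}\qquad
 \Lambda\ge3H^2e^{-2S}\ \Longrightarrow\ N_{\rm obs}\le S\,. \label{eq:sharp}
\end{equation}

Neither statement can be improved under these assumptions, even by a constant. Take a flat FLRW universe with $a(0)=1$, in which $\dot a/a$ decreases from $H$ to $H_\Lambda$ during $0\le t\le\delta$ and is constant afterwards. It satisfies the NEC and (i). Since $a\le e^{H\delta+H_\Lambda t}$, it has $N_{\rm obs}\ge\ln(H/H_\Lambda)-H\delta$, with $\delta$ arbitrarily small. For comparison, a fluid with constant $w>-1/3$ gives the threshold $\Lambda/H^2\sim\exp[-6(1+w)S/(1+3w)]$. The exponent $-6S$ of Ref.~\cite{JMSW} is thus specific to a final era of dust, and $-2S$ is the exponent valid for every history.

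For $M=100\,{\rm GeV}$ and the observed $\Lambda$ we have $\ln(H/H_\Lambda)<92$. With the fluctuations of (\ref{eq:numbers}), that is $\epsilon=0.01$ and $b=0.1$, Eq.~(\ref{eq:main}) gives
\begin{equation}
 N_{\rm obs}\le97\,.
\end{equation}
More generally, (\ref{eq:main}) shows that for $S\ge3$
\begin{equation}
 \epsilon\le0.01\,,\quad b\le S/4\,,\quad n\le0.4\,S\qquad\Longrightarrow\qquad N_{\rm obs}\le S\,. \label{eq:suff}
\end{equation}

We can now allow the ghost condensate to violate the NEC. Suppose that there is a screen satisfying the assumptions that led to (\ref{eq:Veft}), with $\frac12\ln(H^2A/4\pi)\le0.05\,S$. Then $n\le0.4\,S$ whenever
\begin{equation}
 B\,t_D\le10^{25}\,{\rm yr}\left(\frac{M}{100\,{\rm GeV}}\right)^{-4}. \label{eq:time}
\end{equation}
If the observed $\Lambda$ provides a screen at $t_D\sim10^{11}\,{\rm yr}$, this allows blueshifts up to $10^{14}$. Within that margin, no distribution of negative energy obeying (\ref{eq:eft}) can violate the entropy bound.

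Some restriction such as (\ref{eq:time}) is needed, as the following example shows. Consider a flat FLRW universe containing radiation, $\Lambda>0$ and a $P(X)$ condensate of negative shift charge. The field equation gives $\sqrt X(1-X)=c/a^3$. For $0\le c\le1/10$ and $a\ge1$ there is a branch with $0.89\le X\le1$, which obeys (\ref{eq:eft}). The total energy density is
\begin{equation}
 U_c(a)=\rho_\Lambda+\frac{\rho_r}{a^4}-\frac{cM^4}{2a^3}\,\frac{3X+1}{4\sqrt X}\,,
\end{equation}
where the last fraction lies between $0.97$ and $1$. Take $\rho_r\ge M^4$ and $0<\rho_\Lambda\le10^{-7}M^{16}/\rho_r^3$. For the parameters of ghost inflation this includes values enormously larger than either threshold above.

The infimum of $U_c$ over $a\ge1$ is continuous in $c$ and positive for $c=0$. It is negative for $c=1/10$, as one sees at $a=30\rho_r/M^4$. Let $c_*$ be the first value at which it vanishes. Since $U_{c_*}(1)>0$ and $U_{c_*}(\infty)>0$, the function $U_{c_*}$ has a zero of at least second order at a finite $a>1$. For $c<c_*$ the universe expands forever and tends to de Sitter space with the given $\Lambda$. However, by Fatou's lemma,
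\begin{equation}
 e^{N_{\rm obs}}=\sqrt3\,M_{\rm Pl}H\int_1^\infty\frac{da}{a^2\sqrt{U_c(a)}}\ \longrightarrow\ \infty\qquad(c\uparrow c_*)\,.
\end{equation}
A positive cosmological constant alone therefore does not enforce the entropy bound in this theory. These finely tuned universes evade (\ref{eq:time}) by remaining almost static for a very long time.

\section{Cosmological Page time}
\label{sec:page}

Following Ref.~\cite{JMSW}, the cosmological Page time is the moment at which $N_{\rm obs}$, evaluated for the part of the world line traversed so far, first exceeds $S$. Eq.~(\ref{eq:main}) applies to any such part. The Page time therefore cannot occur while a screen satisfying (\ref{eq:suff}) exists. In this section we show that slow vacuum decay leaves a screen that is valid for the entire life of the observer.

\subsection{Vacuum decay and screens}

Suppose that decays begin on a late Cauchy surface $\eta=-1$, and let $\ell=8^j$ with $j$ a non-negative integer. We assume that, in the absence of decays, the subsequent spacetime has a chart $-1\le\eta<0$, $|\vec y|\le4\ell$ in which causal curves obey $|d\vec y|\le d\eta$. Nucleation events form a Poisson process with intensity at most $\gamma\,\eta^{-4}d\eta\,d^3y$. For de Sitter space with decay rate $\Gamma$ per four-volume, these conditions hold with $\gamma=\Gamma/H_\Lambda^4$. They are unchanged in form for a metric uniformly close to de Sitter, after a constant rescaling of $\vec y$ and $\gamma$.

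An event at $(\eta_i,\vec y_i)$ can affect only the cone $|\vec y-\vec y_i|\le\eta-\eta_i$. Outside the union of these cones the spacetime is unchanged. Each connected component of the union is replaced by an \emph{arbitrary} region, which causal curves can enter but not leave. No energy condition is imposed there, and it may contain Minkowski vacua, crunches, further decays or bounces.

We shall show that, for $\gamma\le2^{-37}$,
\begin{equation}
 {\rm Prob}\left[\,\begin{array}{c}\mbox{the ball }|\vec y|\le3\ell\mbox{ at }\eta=-1\mbox{ is a screen for}\\ \mbox{every observer passing through its center}\end{array}\right]
 \ge1-\left(2^{36}\gamma\right)^{\ell^{1/3}}. \label{eq:perc}
\end{equation}

Call the open ball of radius $r=|\eta_i|\le1$ about $\vec y_i$ the shadow of the event. It contains the spatial projection of the cone, so intersecting cones have overlapping shadows. Let $G(\vec z,R)$ be the event that the shadows of radius at most $R$ contain a path from $|\vec y-\vec z|\le R$ to $|\vec y-\vec z|=2R$. Suppose that $G(0,\ell)$ does not occur. Then every connected cluster of shadows that meets $|\vec y|\le1$ lies within $|\vec y|<2\ell$. Events outside the chart cannot influence this region.

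Now consider a signal received by the observer after $\eta=-1$. If it never enters a cone, neither has the observer, and it crossed $\eta=-1$ at $|\vec y|\le2$. Otherwise it enters the same component as the observer. The observer entered that component at $|\vec y|<1$, so its shadow lies within $|\vec y|<2\ell$. Before entering, the signal traveled a coordinate distance of at most $1$. In both cases it crossed $\eta=-1$ at $|\vec y|\le3\ell$. It remains to bound the probability of $G(0,\ell)$.

\subsection{Size of bubble clusters}

We adapt the argument of Ref.~\cite{Gouere}, keeping track of the constants. Adding shadows only makes $G$ more likely. We may therefore take a Poisson process on all of $\mathbb R^3$ with intensity $\gamma\,r^{-4}dr\,d^3y$ for $0<r\le1$. Then $p(R)={\rm Prob}[G(\vec z,R)]$ does not depend on $\vec z$, and $G(\vec z,R)$ involves only shadows centered within $3R$ of $\vec z$.

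A sphere of radius $R'\ge R$ is covered by at most $16R'^2/R^2$ balls of radius $R$ centered on it. To see this, take a maximal set of points separated by at least $R$. The caps of chordal radius $R/2$ around them are disjoint, and each has area $\pi R^2/4$. We cover the spheres $|\vec y|=8R$ and $|\vec y|=16R$ in this way, with at most $2^{10}$ and $2^{12}$ balls.

If $G(0,8R)$ occurs, there are two possibilities. The first is that a shadow with $R<r\le8R$ meets $|\vec y|\le16R$. This has probability at most
\begin{equation}
 \frac{4\pi\gamma}{3}\int_1^8\frac{(16+u)^3}{u^4}\,du\le2^{13}\gamma\,,
\end{equation}
and is impossible for $R\ge1$. The second is that the path uses only shadows with $r\le R$. It meets both spheres, so $G(\vec z_1,R)$ and $G(\vec z_2,R)$ occur for a center $\vec z_1$ on the first sphere and a center $\vec z_2$ on the second. These two events are independent, since $|\vec z_1-\vec z_2|\ge8R>6R$. Writing $q=2^{22}p$, we obtain
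\begin{equation}
 q(8R)\le q(R)^2+\begin{cases}2^{35}\gamma&(R<1)\,,\\0&(R\ge1)\,.\end{cases} \label{eq:rec}
\end{equation}

To start the recursion, discard all shadows with $r<r_0$. Then (\ref{eq:rec}) still holds, and $q(R)=0$ for $R<r_0$. For $\gamma\le2^{-37}$ the inequality $q\le2^{36}\gamma$ is preserved by (\ref{eq:rec}), so induction along powers of $8$ gives $q(1)\le2^{36}\gamma$. A path is compact and hence covered by finitely many shadows, so this bound survives the limit $r_0\to0$. Repeated squaring then gives $q(8^j)\le(2^{36}\gamma)^{2^j}$, which proves (\ref{eq:perc}).

\subsection{Page time in a metastable universe}

The screen in (\ref{eq:perc}) lies before any decay, so the results of Sec.~\ref{sec:ghost} apply to it. In a de Sitter phase it is anti-trapped and has $A=4\pi(3\ell)^2/H_\Lambda^2$. With probability at least $1-(2^{36}\gamma)^{\ell^{1/3}}$, Eq.~(\ref{eq:main}) then holds \emph{for all future time} with
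\begin{equation}
 n=\ln\frac{3\ell H}{H_\Lambda}+\mathcal V\,,
\end{equation}
where $\mathcal V\ge0$ depends only on the history before $\eta=-1$.

Take $\ell=1$, the NEC before the decays, and the parameters of subsection~\ref{sub:Lambda}. Then $N_{\rm obs}\le98$ forever, except with probability $2^{36}\gamma+2^{-120}$. This includes observers who enter a Minkowski bubble and live there indefinitely.

A larger screen costs only a logarithm in $n$. Choose the smallest $\ell$ with $\ell^{1/3}\ge2\times10^4S$. For $M=100\,{\rm GeV}$ this adds about $330$ to $n$, which is negligible in (\ref{eq:suff}). Suppose that the late phase has the assumed form on this scale, and that either the NEC or the assumptions of (\ref{eq:time}) hold before the decays. In the Gaussian model, (\ref{eq:numbers}), (\ref{eq:suff}) and (\ref{eq:perc}) give
\begin{equation}
 {\rm Prob}\,[\,\mbox{the Page time is ever reached}\,]\le2\,e^{-10^4S}\,. \label{eq:final}
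\end{equation}

\section{Summary and discussions}
\label{sec:summary}

We have bounded the number of inflationary modes visible to an observer in terms of the area of a single late surface, without assuming any symmetry. The bound (\ref{eq:main}) does not depend on the duration of inflation or on the motion of the observer, and it tolerates a curvature perturbation that is unbounded on large scales. For a flat end of inflation under the NEC it gives the optimal threshold (\ref{eq:sharp}). Negative energy in the ghost condensate is controlled by (\ref{eq:Veft}), and the example of subsection~\ref{sub:Lambda} shows that it cannot be ignored.

We have also found that the cosmological constant need not be eternal. A decay that occurs everywhere at once leads to the finite Page time of Ref.~\cite{JMSW}. A decay by slow nucleation does not, because the undecayed vacuum around each cluster of bubbles continues to hide the rest of $\Sigma$. Our constant $2^{-37}$ is far from optimal, but some limit on $\gamma$ is expected. At larger rates the bubbles percolate, and it has been argued that a single observer then sees an infinite cluster~\cite{SSS}.

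Several limitations remain. We assume that a de Sitter-like phase is reached around the observer, and do not derive this from the field equations. The inequality (\ref{eq:main}) is deterministic, but the probabilities (\ref{eq:numbers}) and (\ref{eq:final}) use the Gaussian model, whose extreme tails need not be those of the interacting theory. We do not know whether the coefficient $2$ of $n$ in the bound on $N_{\rm len}$ is optimal. Finally, our results concern the counting of observable modes. Whether $S$ has a thermodynamic meaning in ghost inflation~\cite{ADNTV,CGR} is a separate question that they do not settle.

\end{document}
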